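\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\tht}{\theta}
\newcommand{\zt}{\zeta}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\kp}{\kappa}
\newcommand{\vep}{\varepsilon}
\newcommand{\xd}{\dot{x}}
\newcommand{\uh}{\mathfrak{U}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Morse and Oscillation Indices]{Morse and Oscillation Indices in the Planar Anisotropic Kepler Problem by Sturm's Theorems}
\author{Claude}
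\date{Autonomous unpublished manuscript}


\begin{abstract}
Hu and Yu used Maslov index theory to relate the Morse index of a zero energy solution of the planar anisotropic Kepler problem to the number of zeros of its angular velocity. We give an elementary proof of this relation, based on Sturm's theorems for scalar equations and free of non-degeneracy assumptions. The proof also corrects a sign in their statement: when the two numbers differ, the Morse index is the smaller one. An explicit solution shows that they can differ.
\end{abstract}

\maketitle

\section{Introduction}

The anisotropic Kepler problem of Gutzwiller \cite{Gz} and Devaney \cite{Dv} belongs to the family of planar singular Lagrangian systems
\begin{equation}\label{eq: Newton}
\ddot x=\nabla U(x), \qquad U(x)=\frac{\uh(\tht)}{r^{\al}}, \qquad x=(r\cos\tht,r\sin\tht)\in\rr^2\setminus\{0\},
\end{equation}
where $0<\al<2$ and $\uh\in C^2(\mathbb S^1,(0,+\infty))$. Throughout the paper $x(t)$ is a solution of \eqref{eq: Newton} with \textbf{zero energy}, that is $\frac12|\xd|^2=U(x)$, and $I=(T^-,T^+)$ is its maximal interval of existence. It is called \textbf{homothetic} if $\tht(t)$ is constant.

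The second variation at $x$ of the action $\int(\frac12|\xd|^2+U(x))\,dt$ is
$$ Q(\xi)=\int_I \big(|\dot\xi|^2+\lan\nabla^2U(x)\xi,\xi\ran\big)\,dt. $$
By the index of a quadratic form we mean the supremum of the dimensions of the subspaces on which it is negative definite.

\begin{defi}[Hu and Yu \cite{HY}]
The \textbf{Morse index} $m^-(x)$ is the limit of the index of $Q$ on $W^{1,2}_0([t_1,t_2],\rr^2)$ as $[t_1,t_2]$ increases to $I$. Equivalently, it is the index of $Q$ on the $W^{1,2}$ fields with compact support in $I$. The \textbf{oscillation index} of a non-homothetic solution is
$$ i(x)=\#\{t\in I:\ \dot\tht(t)=0\}. $$
\end{defi}

Whether these indices are finite is governed by the function
$$ \Delta(\tht)=\frac{(2-\al)^2}{2}\uh(\tht)+4\uh_{\tht\tht}(\tht). $$
Our purpose is to give a short proof of the main theorem of \cite{HY}, in the following corrected and more general form.

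\begin{thm}\label{thm: main}
Every non-homothetic zero energy solution of \eqref{eq: Newton} satisfies
\begin{equation}\label{eq: main}
i(x)-1\le m^-(x)\le i(x).
\end{equation}
Suppose that $\tht(t)\to\tht_0^\pm$ as $t\to T^\pm$. Then $\uh_\tht(\tht_0^\pm)=0$, and
\begin{enumerate}
\item[(a).] if $\Delta(\tht_0^-)<0$ or $\Delta(\tht_0^+)<0$, then $m^-(x)=i(x)=+\infty$;
\item[(b).] if $\Delta(\tht_0^-)>0$ and $\Delta(\tht_0^+)>0$, then both indices are finite and $m^-(x)-i(x)\in\{0,-1\}$;
\item[(c).] if $\tht_0^-$ or $\tht_0^+$ is a local minimizer of $\uh$, then $m^-(x)=i(x)$.
\end{enumerate}
\end{thm}

In \cite[Theorem 1.2]{HY} the critical points $\tht_0^\pm$ are assumed to be non-degenerate, and the alternative in (b) is stated as $m^-(x)-i(x)\in\{0,1\}$. \emph{With that sign the assertion is false.} By \eqref{eq: main} the value $1$ never occurs, and by the next result the value $-1$ does. All the other assertions of \cite[Theorem 1.2]{HY} are contained in Theorem \ref{thm: main} as they stand.

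\begin{prop}\label{prop: example}
For $\al=1$ there are a smooth positive $\uh$ and a non-homothetic zero energy solution $x$ such that $\tht_0^\pm$ exist, $\uh_{\tht\tht}(\tht_0^\pm)\ne0$, $\Delta(\tht_0^\pm)>0$, and
$$ m^-(x)=1,\qquad i(x)=2. $$
\end{prop}

The same method recovers the companion result \cite[Theorem 1.3]{HY}.

\begin{thm}[Hu and Yu]\label{thm: homothetic}
A homothetic zero energy solution with $\tht(t)\equiv\tht_0$ has $m^-(x)=+\infty$ if $\Delta(\tht_0)<0$, and $m^-(x)=0$ if $\Delta(\tht_0)\ge0$.
\end{thm}

The idea of the proof is as follows. The form $Q$ is the sum of a scalar form in the normal component of $\xi$ and a square. On a long time interval the tangential component can be chosen to make the square negligible, so only the scalar form matters. By scaling symmetry its Jacobi equation is solved by the normal component of $x$ itself, which vanishes exactly when $\dot\tht$ does. Sturm's theorems then give \eqref{eq: main}. They are the only results we use beyond calculus and the basic theory of ordinary differential equations. The Maslov and H\"ormander indices, the limits of Lagrangian subspaces and the local phase portraits on which the proof in \cite{HY} rests are not needed.

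\begin{rem}
\begin{enumerate}
\item The observation that the Jacobi fields of time translation and scaling detect the zeros of $\dot\tht$ is due to Hu and Yu \cite{HY}, and it is also the basis of our proof.
\item The equation for the normal displacement of a planar orbit goes back to Hill \cite{Hi}; see \cite{DH} for displacements which change the energy. The splitting of $Q$ is a form of the known relation between the second variations of the action and of the Jacobi length, see \cite{AGMT}. The integral condition in Lemma \ref{lem: Sturm} is the classical one for a principal solution \cite[Chapter XI]{Ha}.
\item For the $N$-body problem, criteria for the Morse index to be infinite or finite, analogous to those in (a) and (b), were obtained in \cite{BS}, \cite{BHPT} and \cite{HOY}. The weight $r^{(2-\al)/4}$ in Section \ref{sec: McGehee} is the one used in \cite{BS} and \cite{HY}, and our treatment of homothetic solutions is close to \cite[Section 5]{MMS}.
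\item When $\uh$ is constant, $r^2\dot\tht$ is conserved, so \eqref{eq: main} gives $m^-(x)=i(x)=0$. This case needed a separate discussion in \cite{HY}. For $\al=1$ another proof was given recently in \cite[Theorem 7.1]{HOYZ}.
\end{enumerate}
\end{rem}

Section \ref{sec: McGehee} studies the zeros of $\dot\tht$, and Section \ref{sec: scalar} reduces $Q$ to a scalar form. The two theorems are proved in Section \ref{sec: indices} and Proposition \ref{prop: example} in Section \ref{sec: example}. Sturm's theorems are stated as (S1)--(S3) in Section \ref{sec: appendix}.

\section{McGehee coordinates and the oscillation of the angle}\label{sec: McGehee}

Set $\bt=1-\frac\al2>0$ and $\kp=1+\frac\al2$. Following McGehee \cite{Mg} and Devaney \cite{Dv}, let
$$ v=r^{\al/2}\dot r,\qquad u=r^{\kp}\dot\tht,\qquad dt=r^{\kp}\,d\tau, $$
and write $'$ for $d/d\tau$. The energy relation becomes $u^2+v^2=2\uh(\tht)$. With its help the polar equations $\ddot r=r\dot\tht^2-\al r^{-\al-1}\uh$ and $\frac{d}{dt}(r^2\dot\tht)=r^{-\al}\uh_\tht$ take the form
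\begin{equation}\label{eq: McGehee}
v'=\bt u^2,\qquad u'=\uh_\tht(\tht)-\bt uv,\qquad \tht'=u,\qquad r'=rv.
\end{equation}
The point $(v,u,\tht)$ stays in a compact set and the last equation is linear in $r$. Since $I$ is maximal, $\tau$ therefore runs over all of $\rr$.

\begin{lem}\label{lem: ends}
\begin{enumerate}
\item[(a).] As $\tau\to\pm\infty$, $v$ has finite limits $v_\pm$ and $u\to0$. If $\tht\to\tht_0^\pm$, then $v_\pm^2=2\uh(\tht_0^\pm)$ and $\uh_\tht(\tht_0^\pm)=0$.
\item[(b).] $\int_I|\xd|^{-2}\,dt=+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a). The function $v$ is bounded and $v'=\bt u^2$, so $v_\pm$ exist and $u^2$ is integrable. As $(u^2)'$ is bounded, $u\to0$. If $\tht\to\tht_0^\pm$, the energy relation gives $v_\pm^2$. Moreover $u'\to\uh_\tht(\tht_0^\pm)$, and this limit is zero because $u$ is bounded.

(b). Since $(\log r)'=v$ is non-decreasing, $r(\tau)\ge r(0)$ for all $\tau\ge0$ or for all $\tau\le0$. Now use $|\xd|^{-2}dt=r^{\al+\kp}\,d\tau/(2\uh(\tht))$.
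\end{proof}

The function $w=r^{\bt/2}u$ has the same zeros as $\dot\tht$. We describe it as $\tau\to+\infty$. The other end is reduced to this one by passing to the solution $x(-t)$, which has the same indices as $x(t)$.

\begin{lem}\label{lem: w}
Let $x$ be non-homothetic, with $\tht\to\tht_0^+$ as $\tau\to+\infty$.
\begin{enumerate}
\item[(a).] The number of zeros of $w$ in $[0,+\infty)$ is infinite if $\Delta(\tht_0^+)<0$, and finite if $\Delta(\tht_0^+)>0$.
\item[(b).] If $\tht_0^+$ is a local minimizer of $\uh$, then $\int_0^{+\infty}w^2\,d\tau<+\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(a). By \eqref{eq: McGehee}, $w'=r^{\bt/2}(\uh_\tht-\frac\bt2uv)$. Differentiating again and using $v^2=2\uh-u^2$, we find
$$ w''=\Big(\uh_{\tht\tht}+\frac{\bt^2}{4}v^2-\frac{\bt^2}{2}u^2\Big)w=\frac{\Delta(\tht)-3\bt^2u^2}{4}\,w. $$
The coefficient tends to $\Delta(\tht_0^+)/4$ and $w\not\equiv0$, so (S2) applies.

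(b). For large $\tau$ we have $v_+^2=2\uh(\tht_0^+)\le2\uh(\tht)=u^2+v^2$. Hence $vv_+\le\frac12(v^2+v_+^2)\le v^2+\frac12u^2$, and
$$ \big(r^\bt(v_+-v)\big)'=\bt r^\bt(vv_+-v^2-u^2)\le-\frac\bt2\,w^2. $$
As $v$ increases to $v_+$, the function $r^\bt(v_+-v)$ is non-negative. The claim follows by integration.
\end{proof}

\section{Reduction of the linear system to a scalar equation}\label{sec: scalar}

The speed $\sg=|\xd|=\sqrt{2U(x)}$ never vanishes. Let $e=\xd/\sg$, let $n$ be $e$ rotated by $\pi/2$, and define $\om$ by $\dot e=\om n$, so that $\dot n=-\om e$. Since $x\in C^3$, we have $\sg,e,n\in C^2$ and $\om\in C^1$. We write a vector field along $x$ as
$$ \xi=a\xd+yn $$
with scalar functions $a$ and $y$. Then
\begin{equation}\label{eq: xi dot}
\dot\xi=(\sg\dot a+\dot\sg a-\om y)e+(\sg\om a+\dot y)n,\qquad \ddot x=\dot\sg e+\sg\om n,
\end{equation}
and the first variation of the energy in the direction $\xi$ is
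$$ E(\xi):=\lan\xd,\dot\xi\ran-\lan\nabla U(x),\xi\ran=\sg^2\dot a-2\sg\om y. $$

\begin{lem}\label{lem: square}
With $V=\lan\nabla^2U(x)n,n\ran-3\om^2$,
\begin{equation}\label{eq: square}
|\dot\xi|^2+\lan\nabla^2U(x)\xi,\xi\ran=\dot y^2+Vy^2+\frac{E(\xi)^2}{\sg^2}+\frac{d}{dt}\big(\sg\dot\sg a^2+2\sg\om ay\big).
\end{equation}
\end{lem}

\begin{proof}
Differentiating $\nabla U(x)=\dot\sg e+\sg\om n$ gives
$$ \nabla^2U(x)\xd=(\ddot\sg-\sg\om^2)e+(2\dot\sg\om+\sg\dot\om)n. $$
From this and \eqref{eq: xi dot},
\begin{align*}
\lan\nabla^2U(x)\xi,\xi\ran&=(\sg\ddot\sg-\sg^2\om^2)a^2+(4\dot\sg\om+2\sg\dot\om)ay+(V+3\om^2)y^2,\\
|\dot\xi|^2&=(\dot\sg^2+\sg^2\om^2)a^2-2\dot\sg\om ay+\om^2y^2+\dot y^2\\
&\qquad+\sg^2\dot a^2+2\sg\dot\sg a\dot a+2\sg\om(a\dot y-\dot ay).
\end{align*}
Add the two identities and subtract the total derivative in \eqref{eq: square}. What remains is $\dot y^2+Vy^2+(\sg\dot a-2\om y)^2$.
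\end{proof}

Let $\ind(q)$ be the index of the scalar form $q(y)=\int_I(\dot y^2+Vy^2)\,dt$ on the $W^{1,2}$ functions with compact support in $I$.

\begin{prop}\label{prop: reduction}
$m^-(x)=\ind(q)$.
\end{prop}

\begin{proof}
For $\xi$ with compact support, \eqref{eq: square} gives
$$ Q(\xi)=q(y)+\int_I\sg^{-2}E(\xi)^2\,dt\ \ge\ q(y). $$
So $\xi\mapsto y$ maps a subspace on which $Q$ is negative definite injectively onto one on which $q$ is negative definite. Hence $m^-(x)\le\ind(q)$.

Conversely, let $q$ be negative definite on a finite dimensional space $Y$, and let $[t_1,t_2]\subset I$ contain the supports of its elements. For $y\in Y$ and $t\in[t_1,t_2]$ put
$$ \ell(y)=\int_I\frac{2\om y}{\sg}\,dt,\qquad M=\int_{t_1}^{t_2}\frac{dt}{\sg^2},\qquad a(t)=\int_{t_1}^t\Big(\frac{2\om y}{\sg}-\frac{\ell(y)}{M\sg^2}\Big). $$
Then $a(t_1)=a(t_2)=0$. Thus $y\mapsto\xi=a\xd+yn$ is an injective linear map of $Y$ into $W_0^{1,2}([t_1,t_2],\rr^2)$. On $[t_1,t_2]$ we have $E(\xi)=-\ell(y)/M$, so
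$$ Q(\xi)=q(y)+\frac{\ell(y)^2}{M}. $$
By Lemma \ref{lem: ends}(b), $M\to+\infty$ as $[t_1,t_2]$ increases to $I$, while $q$ and $\ell$ do not change. As $Y$ is finite dimensional, the right side is eventually negative definite on $Y$. Hence $m^-(x)\ge\dim Y$.
\end{proof}

The Jacobi equation of $q$ is
\begin{equation}\label{eq: Hill}
\ddot y=Vy.
\end{equation}

\begin{lem}\label{lem: Hill}
If $\ddot\xi=\nabla^2U(x)\xi$ and $E(\xi)=0$, then $y=\lan\xi,n\ran$ solves \eqref{eq: Hill}. In particular \eqref{eq: Hill} has the solution
\begin{equation}\label{eq: h}
h=\lan x,n\ran=-\frac{r^2\dot\tht}{\sg}=-\frac{ru}{\sqrt{2\uh(\tht)}}.
\end{equation}
\end{lem}

\begin{proof}
Let $\phi\in C_0^\infty(I)$. Polarize \eqref{eq: square}, apply it to the pair $\xi$, $\phi n$, and integrate over $I$. The left side gives zero after an integration by parts, and the right side gives $\int_I(\dot y\dot\phi+Vy\phi)\,dt$. Thus $y$ solves \eqref{eq: Hill}.

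The two hypotheses on $\xi$ are the linearizations of \eqref{eq: Newton} and of the energy relation, so they hold for the derivative of a family of zero energy solutions. By homogeneity $\lambda x(\lambda^{-\kp}t)$, $\lambda>0$, is such a family. Its derivative at $\lambda=1$ is $x-\kp t\xd$, which has normal component $h$.
\end{proof}

\section{Comparing the Morse and oscillation indices by Sturm's theorems}\label{sec: indices}

Write $Z(f)$ for the number of zeros of a function $f$ in $I$.

\begin{lem}\label{lem: Sturm}
Every non-trivial solution $f$ of \eqref{eq: Hill} satisfies
\begin{equation}\label{eq: Sturm}
Z(f)-1\le m^-(x)\le Z(f).
\end{equation}
If $Z(f)<+\infty$ and $f^{-2}$ is not integrable near $T^+$, then $m^-(x)=Z(f)$.
\end{lem}

\begin{proof}
By Proposition \ref{prop: reduction} and (S3), for each integer $k\ge0$ we have $m^-(x)\ge k$ if and only if some non-trivial solution of \eqref{eq: Hill} has at least $k+1$ zeros. This gives the first inequality. It also gives the second, because by (S1) no non-trivial solution has more than $Z(f)+1$ zeros.

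For the last claim we must find a solution with $Z(f)+1$ zeros. Take $t_0\in I$ to the left of all the zeros of $f$, and let $y$ be the solution with $y(t_0)=0$ and Wronskian $\dot yf-y\dot f=1$. Then $y$ and $f$ have no common zero, and $\frac{d}{dt}(y/f)=f^{-2}$. So $y/f$ increases from $-\infty$ to $+\infty$ between two consecutive zeros of $f$. By the hypothesis it does the same between the last zero of $f$, if there is one, and $T^+$. Hence $y$ has $Z(f)$ zeros besides $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By \eqref{eq: h}, $h$ is a non-trivial solution of \eqref{eq: Hill} with $Z(h)=i(x)$. So \eqref{eq: main} is \eqref{eq: Sturm} with $f=h$. The limits $\tht_0^\pm$ are critical points by Lemma \ref{lem: ends}(a). Properties (a) and (b) follow from \eqref{eq: main} and Lemma \ref{lem: w}(a), applied to $x(t)$ and to $x(-t)$.

For (c), after reversing time if necessary, let $\tht_0^+$ be a local minimizer. By \eqref{eq: main} we may assume that $i(x)$ is finite. Beyond the last zero of $h$,
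$$ \frac{dt}{h^2}=\frac{2\uh(\tht)\,r^{\kp}}{r^2u^2}\,d\tau=\frac{2\uh(\tht)}{w^2}\,d\tau. $$
Now $w^{-2}\ge2-w^2$, and $w^2$ is integrable near $+\infty$ by Lemma \ref{lem: w}(b). Since $\min\uh>0$, $h^{-2}$ is not integrable near $T^+$, and Lemma \ref{lem: Sturm} gives $m^-(x)=i(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: homothetic}]
After translating and possibly reversing time, $I=(0,+\infty)$ and $r^\kp=\kp\sqrt{2\uh(\tht_0)}\,t$. Since $\om=0$ and $\kp^2-2\al=\bt^2$,
$$ V=\frac{\uh_{\tht\tht}(\tht_0)-\al\uh(\tht_0)}{r^{2\kp}}=\frac{\nu-\frac14}{t^2},\qquad\text{where }\ \nu=\frac{\Delta(\tht_0)}{8\kp^2\uh(\tht_0)}. $$
Apply \eqref{eq: Sturm} to $f=t^{\frac12+\sqrt\nu}$ if $\nu\ge0$, and to $f=t^{\frac12}\cos(\sqrt{-\nu}\,\log t)$ if $\nu<0$.
\end{proof}

\section{Application to an explicit solution}\label{sec: example}

The example is obtained from a linear system by a conformal change of variables of the classical Levi-Civita type. We identify $\rr^2$ with $\cc$.

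\begin{proof}[Proof of Proposition \ref{prop: example}]
Let $\al=1$, and let $\uh$ be any smooth positive function on $\mathbb S^1=\rr/2\pi\mathbb Z$ with
$$ \uh(\tht)=5+3\cos(\tht/2)\qquad\text{for }|\tht|\le3. $$
Then $\uh(0)=8$, $\uh_\tht(0)=0$, $\uh_{\tht\tht}(0)=-\frac34$ and $\Delta(0)=1$. In the sector $|\tht|<3$ write $x=\zt^4$, where $\zt=\zt_1+\mathrm i\zt_2$ and $\arg\zt=\tht/4$. There
$$ U=2|\zt|^{-6}W,\qquad\text{where }\ W=4\zt_1^2+\zt_2^2. $$
For small $\vep$ consider the curve and the time parameter
$$ \zt(s)=\cosh(2s+\vep)+2\mathrm i\sinh s,\qquad t(s)=2\int_0^s|\zt|^6,\qquad s\in\rr. $$
As $|\zt|\ge1$, $t$ runs over $\rr$. With $S=\sinh s$ we have $\cosh(2s+\vep)\ge e^{-|\vep|}(1+2S^2)$, so
$$ |\tht|\le\frac{4|\zt_2|}{\zt_1}\le\frac{8e^{|\vep|}|S|}{1+2S^2}\le2\sqrt2\,e^{|\vep|}<3. $$
Thus $x_\vep(t)=\zt^4$ stays in the sector. The curve satisfies $\zt_{ss}=\partial_{\bar\zt}W$ and $|\zt_s|^2=W$. Since $\xd_\vep=2\zt_s/\bar\zt^3$, it follows that $\frac12|\xd_\vep|^2=U(x_\vep)$ and
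$$ \ddot x_\vep=\frac{1}{|\zt|^6}\Big(\frac{\partial_{\bar\zt}W}{\bar\zt^3}-\frac{3W}{\bar\zt^4}\Big)=\frac{\partial_{\bar\zt}U}{2\bar\zt^3}=2\partial_{\bar x}U=\nabla U(x_\vep). $$
So the $x_\vep$ form a smooth family of zero energy solutions defined on $\rr$.

Let $x=x_0$. Along it $\tan(\tht/4)=2S/(1+2S^2)$. Hence $\tht_0^\pm=0$, and $\dot\tht$ vanishes exactly when $S=\pm1/\sqrt2$. Therefore $i(x)=2$, and $m^-(x)\ge1$ by \eqref{eq: main}.

By Lemma \ref{lem: Hill}, the normal component $f$ of $\xi=\partial_\vep x_\vep|_{\vep=0}$ solves \eqref{eq: Hill}. Differentiating at fixed $s$ instead of fixed $t$ changes $\xi$ only by a real multiple of $\xd$, so $f$ is also the normal component of $4\zt^3\sinh2s$. On the other hand $\xd$ is a positive multiple of $\zt^3(\sinh2s+\mathrm i\cosh s)$. These two vectors are linearly dependent over $\rr$ exactly when $s=0$. So $Z(f)=1$, and \eqref{eq: Sturm} gives $m^-(x)\le1$.
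\end{proof}

\section{Appendix: the theorems of Sturm}\label{sec: appendix}

Let $V$ be any continuous real function on an open interval, and consider the equation $\ddot y=Vy$. The zeros of a non-trivial solution are simple, so a compact subinterval contains only finitely many of them. We have used the following textbook results; see \cite[Chapter XI]{Ha} and \cite[Chapter 5]{Te}.

\smallskip
\textbf{(S1) Separation.} Between two zeros of a non-trivial solution lies a zero of every solution which is linearly independent of it.

\smallskip
\textbf{(S2) Comparison.} If $V\le-c<0$ on a half-line, for a constant $c$, then every solution has infinitely many zeros there. If $V\ge0$ on an interval, then a non-trivial solution has at most one zero there.

\smallskip
\textbf{(S3) Oscillation.} The index of $\int_{t_1}^{t_2}(\dot y^2+Vy^2)\,dt$ on $W_0^{1,2}([t_1,t_2],\rr)$, that is, the number of negative Dirichlet eigenvalues of $-\frac{d^2}{dt^2}+V$, equals the number of zeros in $(t_1,t_2)$ of a non-trivial solution vanishing at $t_1$.

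\end{document}
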